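\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}\def\LL{{\mathbb L}}
\def\Ac{{\mathcal A}}\def\Bc{{\mathcal B}}\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}\def\Gc{{\mathcal G}}\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}\def\Pc{{\mathcal P}}\def\Uc{{\mathcal U}}
\def\wt{\widetilde}
\def\arw{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spl}{Spl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
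\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{$\LL$-equivalence of K3 surfaces via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every K3 surface of Picard number one and degree 24 or 36 is $\LL$-equivalent to its unique non-isomorphic Fourier--Mukai partner. This proves the conjecture of Kuznetsov and Shinder for these surfaces. In the general case the two partners are zero loci in moduli spaces of bundles of degree $1$ and $-1$ on a curve, defined by the same two generalized theta functions. We prove that such zero loci are $\LL$-equivalent in every rank and genus.
\end{abstract}

\maketitle

\section{Introduction}

Derived equivalent varieties with trivial canonical class have been the main source of unexpected relations in the Grothendieck ring of varieties since Borisov proved that the class $\LL$ of the affine line is a zero divisor \cite{borisov}. Two varieties are called \emph{$\LL$-equivalent} if a power of $\LL$ annihilates the difference of their classes. Kuznetsov and Shinder conjectured that derived equivalent simply connected smooth projective varieties are $\LL$-equivalent \cite[Conjecture 1.6]{ks}, and a similar question was raised in \cite{imou}. Meinsma found counterexamples among hyperk\"ahler manifolds of dimension at least four \cite{meinsma25}, and one is left with the problem of deciding where the implication does hold.

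For K3 surfaces, positive results were obtained in \cite{ks}, \cite{kkm}, \cite{sz}, \cite{pms}, all of them in Picard number at least two. A K3 surface of Picard number one and degree $2n$ has a non-isomorphic Fourier--Mukai partner as soon as $n$ has two distinct prime factors \cite{hloy}. To our knowledge, $\LL$-equivalence of such partners had been established only in degree 12, by Hassett and Lai \cite{hl} and by Ito, Miura, Okawa and Ueda \cite{imou}.

Here we settle the degrees 24 and 36. Write $M_Y(v)$ for the moduli space of $H$-semistable sheaves with Mukai vector $v$ on a polarized K3 surface $(Y,H)$. We prove that, whenever $\Pic(Y)=\ZZ H$,
\begin{align*}
\LL^2\cdot\big([Y]-[M_Y(3,H,4)]\big)&=0\qquad\text{if } H^2=24,\\
\LL^4\cdot\big([Y]-[M_Y(2,H,9)]\big)&=0\qquad\text{if } H^2=36.
\end{align*}
In each case the moduli space is the only Fourier--Mukai partner of $Y$ other than $Y$ itself. The relations also hold in higher Picard number, provided that there are no strictly semistable sheaves (Theorem \ref{main}).

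Many proofs of $\LL$-equivalence compute in two ways the class of a hyperplane section of a variety with two projective bundle structures. This argument is formulated for arbitrary \emph{roofs} by Kapustka and Rampazzo \cite[Section 2.1]{kr}. We apply it to Hecke correspondences between moduli spaces of bundles on a curve. These are not roofs: the two projective bundles are only birational, and they differ over strictly semistable bundles. The standard way to compare such loci is a Hall algebra identity for framed objects, as in \cite{er}, but this requires inverting the classes $\LL^i-1$ and so does not give $\LL$-equivalence. We use instead an induction on the rank, each step of which is again a hyperplane section argument. The result is a family of $\LL$-equivalent pairs in every rank $r\geq 2$ and genus $g\geq 2$.

The pairs consist of surfaces when $(r,g)$ is $(2,3)$ or $(3,2)$. In the first case Kanemitsu and Mukai showed that the zero locus is a general K3 surface of degree 24 \cite{km}. They conjectured the analogous statement in degree 36 for the second case, where K3 surfaces were then constructed in \cite{bbfm}. We include a proof of the part of their conjecture that we need.

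We define the pairs in Section \ref{hecke} and prove their $\LL$-equivalence in Section \ref{lequivalence}. Section \ref{k3s} is devoted to K3 surfaces. There we compute the necessary cohomology, check that both families are complete, show that the two surfaces of a very general pair are not isomorphic, and deduce the main theorem.

\section{Hecke correspondences and Calabi--Yau pairs}\label{hecke}

The ground field is $\CC$ unless another one is specified, and varieties are allowed to be reducible. Fix a smooth connected projective curve $C$ of genus $g\geq 2$, an integer $r\geq 2$, a line bundle $\xi$ of degree one and two distinct points $p,q\in C$. Let $\SU(r,\delta)$ be the moduli space of semistable bundles of rank $r$ and determinant $\delta$, and let $\Theta$ be the ample generator of its Picard group \cite{dn}. We put
$$
N=\SU(r,\xi),\quad A=\SU(r,\xi(-p)),\quad B=\SU(r,\xi(-q)),\quad \wt N=\SU(r,\xi(-p-q)).
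$$
Choose a line bundle $\kappa$ of degree $g-1$, and for a family $V$ of bundles on $C$ set
$$
\lambda(V)=\det R\Gamma(C,V\otimes\kappa)^{-1}.
$$
On $A$ and $B$ the line bundle $\lambda$ descends to $\Theta$. It has $r^g$ sections \cite{bnr}, and it is globally generated if $r=2$ or $(r,g)=(3,2)$ \cite{raynaud}. The variety $N$ is smooth and projective of dimension $(r^2-1)(g-1)$, with $\omega_N=\Theta^{-2}$. Let $\Uc$ be the universal bundle on $N\times C$, normalized so that $\lambda(\Uc)$ is trivial. Its restrictions $\Uc_x$ to $N\times\{x\}$ have determinant $\Theta$ \cite{ramanan}.

We write $W\subset_x V$ if $W\subset V$ and $V/W\simeq\Oc_x$. If $V\in N$, all proper subsheaves of $V$ have degree at most zero, so such a $W$ is semistable. Dually, $W$ is semistable if it is a bundle and $\wt V\subset_x W$ with $\wt V\in\wt N$. The Hecke correspondences \cite{nr} are the $\PP^{r-1}$-bundles
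$$
P_x=\{W\subset_x V\}\arw N,\qquad \wt P_x=\{\wt V\subset_x W\}\arw\wt N.
$$
Remembering $W$ gives a surjection $P_p\to A$ with general fiber $\PP^{r-1}$. Since $\lambda(W)\simeq\lambda(V)\otimes V/W$, the pullback of $\Theta$ is the tautological quotient of $\Uc_p$. Hence $H^0(A,\Theta)=H^0(N,\Uc_p)$, and similarly $H^0(B,\Theta)=H^0(N,\Uc_q)$.

\begin{definition}\label{pair}
The Hecke pair associated to $a\in H^0(A,\Theta)$ and $b\in H^0(B,\Theta)$ consists of
\begin{align*}
Y&=\{V\in N : a(W)=b(W')=0 \text{ for all } W\subset_p V \text{ and } W'\subset_q V\},\\
\wt Y&=\{\wt V\in \wt N : a(W)=b(W')=0 \text{ for all } \wt V\subset_q W \text{ and } \wt V\subset_p W'\}.
\end{align*}
\end{definition}

These varieties fit in the following diagram.
\begin{equation*}
\begin{tikzcd}[row sep=small]
 & & P_p\ar{dl}\ar{r} & A & \wt P_q\ar{l}\ar{dr} & & \\
Y\ar[hook]{r} & N & & & & \wt N\ar[hookleftarrow]{r} & \wt Y\\
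 & & P_q\ar{ul}\ar{r} & B & \wt P_p\ar{l}\ar{ur} & &
\end{tikzcd}
\end{equation*}
Thus $Y$ is the zero locus of the section $(a,b)$ of $\Ec:=\Uc_p\oplus\Uc_q$. If this section is transversal, $Y$ has trivial canonical bundle. Zero loci of this kind were introduced in \cite{km}.

Write $Y=Y(D)$, where $D=(C,\xi,(p,a),(q,b))$. Dualizing all bundles identifies $\wt Y$ with $Y(\sigma D)$, where
\begin{equation}\label{sigma}
\sigma D=\big(C,\ \xi^{-1}(p+q),\ (p,b^\vee),\ (q,a^\vee)\big)
\end{equation}
and $a^\vee,b^\vee$ are the theta functions obtained from $a,b$ by $W\mapsto W^\vee$. Dualizing and twisting by a suitable line bundle also shows that $\wt N\simeq N$.

\section{\texorpdfstring{$\LL$}{L}-equivalence of Hecke pairs}\label{lequivalence}

We shall use two standard facts about the Grothendieck ring in characteristic zero. Both follow by spreading out from generic points and noetherian induction, and both apply to maps which are morphisms only on the strata of a finite stratification.
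\begin{enumerate}
\item[(F1)] If $X\to X'$ is bijective on geometric points, then $[X]=[X']$.
\item[(F2)] If $X$ and $X'$ map to $S$ and $\LL^m([X_s]-[X'_s])=0$ over the residue field of every scheme point $s\in S$, then $\LL^m([X]-[X'])=0$.
\end{enumerate}
In view of (F2) we work over an arbitrary field $K\supset\CC$.

\subsection{Varieties of extensions}
Let $\Ac$ be the category of semistable bundles of degree zero on $C_K$. It is abelian and its objects have finite length. Let $M_k$ be the coarse moduli space of such bundles of rank $k$, with $M_0$ a point. We denote by $[W]\in M_k$ the point defined by $W$. Direct sum and duality induce operations $s+s'$ and $s^\vee$ on these spaces. A point of $M_k(K)$ need not come from a bundle defined over $K$.

Call a coherent sheaf $G$ on $C_K$ \emph{positive} if all its nonzero quotients have positive degree. Torsion sheaves are positive, and a sheaf of degree one and positive rank is positive exactly when it is a stable bundle. If $G$ is positive, then $\Hom(G,-)$ vanishes on $\Ac$. Therefore $\Ext^1(G,-)$ is exact on $\Ac$, and
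$$
\dim\Ext^1(G,W)=f(G)\rk W,\qquad f(G):=\deg G+(g-1)\rk G.
$$
A class $e\in\Ext^1(G,W)$ is \emph{generating} if it does not come from a proper subobject of $W$ in $\Ac$.

\begin{lemma}\label{positive}
Let $G$ be positive, let $W\in\Ac$ and let $0\to W\to G'\to G\to 0$ have class $e$. Then $e$ is generating if and only if $G'$ is positive.
\end{lemma}
\begin{proof}
If $e$ comes from $W'\subsetneq W$, then $W/W'$ is a quotient of $G'$ of degree zero. Conversely, if $G'$ is not positive, it has a nonzero semistable quotient bundle $R$ of slope at most zero. The map $W\to R$ is nonzero because $\Hom(G,R)=0$, so $R\in\Ac$. The cokernel of this map lies in $\Ac$ and is a quotient of $G$, hence it vanishes. The map $G'\to R$ splits the image of $e$ in $\Ext^1(G,R)$, so $e$ comes from the kernel of $W\to R$.
\end{proof}

The next lemma says that generating classes depend on $G$ only through the number $f(G)$.

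\begin{lemma}\label{quot}
For $s\in M_k(K)$ and $f\geq 1$ there is a projective $K$-variety $Q(f,s)$ with the following property. For every positive sheaf $G$ on $C_K$ with $f(G)=f$, it is a fine moduli space, for families over reduced bases, of pairs $(W,e)$ such that $[W]=s$ and $e\in\Ext^1(G,W)$ is generating. These pairs have no nontrivial automorphisms.
\end{lemma}
\begin{proof}
Represent $s$ by a polystable bundle over a finite Galois extension of $K$ and push it forward to $C_K$. We get a semisimple object $\Sigma\in\Ac$ whose stable summands over $\overline K$ are the stable factors of $s$. Let $\Bc\subset\Ac$ consist of the objects which have a filtration with $k$ steps whose quotients are direct sums of summands of $\Sigma$. It is closed under subobjects, quotients and direct sums.

Starting from $G_0=G$, form the universal extensions
$$
0\arw\Sigma_i\arw G_{i+1}\arw G_i\arw 0.
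$$
Here $\Sigma_i$ is a direct sum of summands of $\Sigma$, and the connecting map $\Hom(\Sigma_i,\Sigma)\to\Ext^1(G_i,\Sigma)$ is bijective. By induction $\Hom(G_i,\Sigma)=0$, and the map $\Ext^1(G_i,\Sigma)\to\Ext^1(G_{i+1},\Sigma)$ is zero. For $W\in\Bc$ it follows, going down the filtration one step at a time, that $\Hom(G_k,W)=0$ and that $\Ext^1(G,W)\to\Ext^1(G_k,W)$ is zero. Hence the object $P=\ker(G_k\to G)$ of $\Bc$ satisfies
\begin{equation}\label{represent}
\Hom(P,W)\simeq\Ext^1(G,W),
\end{equation}
naturally in $W\in\Bc$. So $P$ is projective in $\Bc$, and $\dim\Hom(P,R)=f\rk R$ for each simple $R\in\Bc$. A projective object of finite length is determined by its maximal semisimple quotient. Therefore $P$ depends, up to isomorphism, only on $f$ and $s$.

Equation \ref{represent} holds after any field extension. It applies to every $W$ with $[W]=s$, since a Jordan--H\"older filtration of $W$ has at most $k$ steps. As the dimensions are constant, it also holds in families over a reduced base. Generating classes correspond to surjections $P\to W$. We can thus take for $Q(f,s)$ the closed subvariety of the Quot scheme of $P$ consisting of the quotients $W$ of rank $k$ and degree zero with $[W]=s$.
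\end{proof}

\subsection{Comparison with the dual extensions}
Fix $f\geq1$ and two points $x,y\in C$, possibly equal. Choosing local parameters, we identify $\Ext^1(\Oc_x^{\oplus f},W)$ with $W_x^{\oplus f}$, and likewise at $y$. A \emph{triple} $\tau=(W,e,e')$ consists of $W\in\Ac$ and nonzero elements
$$
e\in W_x^{\oplus f},\qquad e'\in (W^\vee_y)^{\oplus f},
$$
each taken up to a scalar. For $s\in M_k(K)$ with $k\geq1$, let $X(s)$ be the variety of triples with $[W]=s$ and $e$ generating. Let $\wt X(s)$ be the variety of those with $[W]=s$ and $e'$ generating for $W^\vee$. By Lemma \ref{quot}, these are projectivizations of vector bundles of rank $fk$ over $Q(f,s)$ and $Q(f,s^\vee)$ respectively.

Call a triple \emph{minimal} if both $e$ and $e'$ are generating. Let $\Gamma(s)$ be the $K$-variety of pairs $(\bar\tau,s_1)$, where $\bar\tau=(\bar W,\bar e,\bar e')$ is minimal, $s_1\in M_j$ for some $0\leq j<k$, and $[\bar W]+s_1=s$. To construct it, note that the decompositions $s=\bar s+s_1$ form a finite $K$-scheme, and that the minimal triples are open in $X(\bar s)$. There are two maps
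$$
X(s)\overset{c}{\arw}\Gamma(s)\overset{\wt c}{\longleftarrow}\wt X(s).
$$
For $\tau\in X(s)$, let $W_1\subset W$ be the largest subobject annihilated by $e'$. Then $c(\tau)$ consists of the induced triple on $\bar W=W/W_1$ and of $s_1=[W_1]$. For $\tau\in\wt X(s)$, let $\bar W\subset W$ be the smallest subobject containing $e$. Then $\wt c(\tau)$ consists of the induced triple on $\bar W$ and of $s_1=[W/\bar W]$. These subobjects are canonical, so they are defined over the residue field of each point and spread out. Thus $c$ and $\wt c$ are morphisms on the strata of finite stratifications.

\begin{lemma}\label{exchange}
The fibers of $c$ and $\wt c$ over a scheme point $(\bar\tau,s_1)$ of $\Gamma(s)$ have classes $[Q(f_1,s_1)]$ and $[Q(f_1,s_1^\vee)]$ over its residue field, where $f_1=f+(g-1)\rk\bar W$.
\end{lemma}
\begin{proof}
The triple $\bar\tau$ is defined over the residue field. Let $\bar G$ be the extension of $\Oc_x^{\oplus f}$ by $\bar W$ with class $\bar e$. It is positive by Lemma \ref{positive}, and $f(\bar G)=f_1$.

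Take a pair $(W_1,\varepsilon)$ with $[W_1]=s_1$ and $\varepsilon\in\Ext^1(\bar G,W_1)$ generating. The corresponding extension $G'$ is positive. The kernel $W$ of $G'\to\bar G\to\Oc_x^{\oplus f}$ is an extension of $\bar W$ by $W_1$, and $G'$ defines a generating class $e\in W_x^{\oplus f}$. Let $e'$ be the pullback of $\bar e'$. Since $\bar e'$ annihilates no nonzero subobject of $\bar W$, we have $c(W,e,e')=(\bar\tau,s_1)$.

Conversely, let $(W,e,e')$ be a geometric point of the fiber. There is a unique isomorphism $W/W_1\simeq\bar W$ taking the image of $e$ to $\bar e$. It extends uniquely to an isomorphism of extensions $G'/W_1\simeq\bar G$, where $G'$ is the extension defined by $e$. This recovers $(W_1,\varepsilon)$. We obtain a morphism from $Q(f_1,s_1)$ to the fiber which is bijective on geometric points, and (F1) applies. The statement for $\wt c$ follows on replacing $(W,e,e')$ by $(W^\vee,e',e)$.
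\end{proof}

\begin{proposition}\label{duality}
For all $f\geq 1$ and $k\geq 0$ there is an integer $m(f,k)$ such that
$$
\LL^{m(f,k)}\cdot\big([Q(f,s)]-[Q(f,s^\vee)]\big)=0\quad\text{in } K_0(\Var_K)
$$
for every $K$ and every $s\in M_k(K)$. One can take $m(f,k)=0$ for $k\leq 2$, and $m(f,3)=3f-1$.
\end{proposition}
\begin{proof}
Twisting by a line bundle $L$ of degree zero preserves positivity and $f(G)$, so $Q(f,s\otimes L)\simeq Q(f,s)$. Since $C$ has a rational point, $\det s$ is represented by a line bundle on $C_K$. For $k\leq 2$ the point $s^\vee$ is a twist of $s$ by a power of $\det s$, which proves this case.

For $k\geq3$ we argue by induction. Take $x=y$, so that $e$ and $e'$ can be paired. The condition $\langle e,e'\rangle\neq0$ defines open subsets of $X(s)$ and $\wt X(s)$. Each is the complement of a hyperplane subbundle, so their classes are
$$
\LL^{fk-1}[Q(f,s)]\qquad\text{and}\qquad\LL^{fk-1}[Q(f,s^\vee)].
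$$
Since $\langle e,e'\rangle=\langle\bar e,\bar e'\rangle$, they are the preimages under $c$ and $\wt c$ of the same open subset of $\Gamma(s)$. By Lemma \ref{exchange} and (F2), the statement holds with
\[
m(f,k)=fk-1+\max_{j<k}\, m\big(f+(g-1)(k-j),\,j\big).\qedhere
\]
\end{proof}

\subsection{The classes of the zero loci}

\begin{theorem}\label{lequiv}
Let $r,g\geq 2$. For every choice of $a$ and $b$, the varieties $Y$ and $\wt Y$ of Definition \ref{pair} are $\LL$-equivalent. If $r\leq 3$, then $\LL^{2r-2}\cdot([Y]-[\wt Y])=0$.
\end{theorem}
\begin{proof}
Consider the open subsets
$$
\Omega_a=\{a\neq0\}\subset P_p,\qquad\Omega_b=\{b\neq 0\}\subset P_q,\qquad\Omega_{ab}=\Omega_a\times_N\Omega_b\subset P_p\times_NP_q.
$$
They are Zariski locally trivial affine bundles of ranks $r-1$, $r-1$ and $2r-2$. The first two bases are open subsets of $N$ with union $N\setminus Y$, and the third base is their intersection. Hence
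\begin{equation}\label{count}
\LL^{2r-2}\big([N]-[Y]\big)=\LL^{r-1}\big([\Omega_a]+[\Omega_b]\big)-[\Omega_{ab}].
\end{equation}
The same identity holds for $\wt N$, $\wt Y$ and the analogous sets $\wt\Omega_a\subset\wt P_q$, $\wt\Omega_b\subset\wt P_p$ and $\wt\Omega_{ab}$. As $N\simeq\wt N$, it suffices to compare the right-hand sides.

By Lemmas \ref{positive} and \ref{quot}, the fibers of $P_p$ and $\wt P_q$ over a scheme point $s\in A$ have classes $[Q(1,s)]$ and $[Q(1,s^\vee)]$. By Proposition \ref{duality} and (F2), $\LL^{m(1,r)}$ annihilates $[\Omega_a]-[\wt\Omega_a]$. The same holds for $b$.

Now take triples with $f=1$, $x=p$ and $y=q$. A triple $\tau=(W,e,e')$ defines modifications $W\subset_pV$ and $\wt V\subset_qW$. Performing both gives a bundle $W'(\tau)$ with $\wt V\subset_pW'(\tau)\subset_qV$. In this way the fibers of $P_p\times_NP_q$ and $\wt P_q\times_{\wt N}\wt P_p$ over $s\in A$ are identified with $X(s)$ and $\wt X(s)$, and on both the map to $B$ is $\tau\mapsto[W'(\tau)]$.

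If $c(\tau)=(\bar\tau,s_1)$, then $W'(\tau)$ contains $W_1$ with quotient $W'(\bar\tau)$. If $\wt c(\tau)=(\bar\tau,s_1)$, then $W'(\tau)$ contains $W'(\bar\tau)$ with quotient $W/\bar W$. In both cases
$$
[W'(\tau)]=[W'(\bar\tau)]+s_1.
$$
So, if $a(s)\neq0$, the fibers of $\Omega_{ab}$ and $\wt\Omega_{ab}$ over $s$ are the preimages of the same open subset of $\Gamma(s)$. If $a(s)=0$, both are empty. By Lemma \ref{exchange}, Proposition \ref{duality} and two applications of (F2), a power of $\LL$ annihilates $[\Omega_{ab}]-[\wt\Omega_{ab}]$. This proves the first assertion.

If $r\leq3$, then $s_1$ has rank at most two, so $[\Omega_{ab}]=[\wt\Omega_{ab}]$. Moreover $m(1,r)\leq r-1$. Hence the right-hand side of Equation \ref{count} is the same for $Y$ and $\wt Y$.
\end{proof}

\section{K3 surfaces of degree 24 and 36}\label{k3s}

From now on $(r,g)$ is $(2,3)$ or $(3,2)$, the curve $C$ is hyperelliptic with involution $\iota$, and $p,q$ are general. In both cases
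$$
\dim N=2r+2,\qquad h^0(N,\Uc_x)=r^g=r+6.
$$
The bundle $\Uc_x$ is globally generated, and its higher cohomology vanishes by Kodaira vanishing on $P_x$. For general $a,b$ the zero scheme $Y$ is therefore a smooth surface, which a priori could be empty.

\subsection{Vector bundles on the moduli space}
The Fourier--Mukai functor $D^b(C)\to D^b(N)$ with kernel $\Uc$ is fully faithful for all $r,g\geq2$ \cite{lm}. That is,
\begin{equation}\label{ff}
\Ext^j_N(\Uc_x,\Uc_y)\simeq\Ext^j_C(\Oc_x,\Oc_y)\quad\text{for all }j.
\end{equation}
Call a pair $(x,y)\in C\times C$ \emph{special} if
\begin{align*}
&\Oc(x+y+p+q)\simeq\omega_C &&(r=2),\\
&\Oc(2x+y+p+2q)\simeq\omega_C^3\ \text{ or }\ \Oc(2x+y+2p+q)\simeq\omega_C^3 &&(r=3).
\end{align*}
There are finitely many special pairs, and none of them has $x=y$. Indeed, for $r=2$ they are $(\iota p,\iota q)$ and $(\iota q,\iota p)$. For $r=3$ the map $C\times C\to\Pic^3(C)$ given by $(x,y)\mapsto 2x+y$ is surjective and generically finite. Hence $\omega_C^3(-p-2q)$ and $\omega_C^3(-2p-q)$ are general points of its target.

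Let $F_0$ be one of the bundles $\Oc$, $\Uc_x$, $\Uc_x^\vee$, $\Uc_x^\vee\otimes\Uc_y$, where in the last case $(x,y)$ is not special. We assign to them the \emph{levels} $h_0=0,1,-1,0$, and to $F_0\otimes\wedge^i\Ec^\vee$ the level $h_0-i$. All the vanishings we need are contained in the next lemma. Its proof follows Teleman's method \cite{teleman}, \cite{tw}. The case of equality in the weight bound is used in the same way for quiver moduli in \cite{meng}.

\begin{lemma}\label{vanishing}
If $F=F_0\otimes\wedge^i\Ec^\vee$ has level $h$ with $-r\leq h\leq-1$, then $H^j(N,F)=0$ for $j\leq r+1$.
\end{lemma}
\begin{proof}
We begin with two claims, valid for all $r,g\geq2$. Let $\Bun(r,\delta)$ be the stack of bundles $V$ of rank $r$ with an isomorphism $\det V\simeq\delta$. A bundle on it is \emph{tautological of level $h$} if it is a direct sum of bundles $\lambda^h\otimes R$, where $R$ is a tensor product of Schur functors of fibers $V_z$. The stable locus of $\Bun(r,\xi)$ is a $\mu_r$-gerbe over $N$, on which $\Uc_z$ becomes $V_z\otimes\lambda$. So $F$ extends to a tautological bundle of level $h$.

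\medskip\noindent
\textbf{Claim 1.} \emph{A tautological bundle of negative level on $\Bun(r,\delta)$ has no cohomology.}

Choose a point $z$ not involved in the bundle. The stack $\{W\subset_zV\}$ is a $\PP^{r-1}$-bundle over both $\Bun(r,\delta)$ and $\Bun(r,\delta(-z))$, and $\lambda(V)$ has degree one on the fibers of the second projection. Pull back along the first projection and push forward along the second. This identifies $H^j$ of the given bundle with $H^{j-r+1}$ of a tautological bundle of the same level, possibly zero. Iterating proves the claim.

\medskip
Let $S_k\subset\Bun(r,\xi)$ be the Harder--Narasimhan stratum of extensions $0\to V_1\to V\to V_2\to 0$, with $V_1$ stable of rank $k$ and degree one and $V_2$ semistable of degree zero. Its normal bundle is $\Nc=\Ext^1(V_1,V_2)$, of rank $d=k(r-k)(g-1)+r-k$. Let $Z_k$ be the stack of the pairs $(V_1,V_2)$. Since scalars act trivially on $F$ and $\Nc$, we may define their weights on $Z_k$ by letting $\CC^*$ act on $V_1$ alone. Then $\lambda$ and $\Nc$ have weight $-1$. So $\Uc_z^\vee$ has weight $0$ on $V_{1,z}^\vee\otimes\lambda^{-1}$ and weight $1$ on $V_{2,z}^\vee\otimes\lambda^{-1}$.

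\medskip\noindent
\textbf{Claim 2.} \emph{If all weights of $F$ are at most $d$, and $F^{(d)}$ is the part of weight $d$, then the local cohomology along $S_k$ is $H^j_{S_k}(F)\simeq H^{j-d}(Z_k,F^{(d)}\otimes\det\Nc)$.}

The complex $R\Gamma_{S_k}(F)$ is filtered with quotients $R\Gamma(S_k,F\otimes\det\Nc\otimes\Sym^m\Nc)[-d]$, for $m\geq0$. The map $S_k\to Z_k$ is the vector bundle stack associated with $R\Hom(V_2,V_1)[1]$, which has weight $1$. So the derived pushforward of $\Oc_{S_k}$ is the sum of $\Oc_{Z_k}$ and terms of negative weight. Only terms of weight zero have cohomology on $Z_k$, and the claim follows.

\medskip
We return to our two values of $(r,g)$ and replace $F$ by a summand $F_0\otimes\wedge^\mu\Uc_p^\vee\otimes\wedge^\nu\Uc_q^\vee$. By Claim 1, it suffices to prove that $H^j_S(F)=0$ for $j\leq r+2$ and every unstable stratum $S$. This is automatic if $S$ has codimension greater than $r+2$. The stratum whose successive factors have ranks $r_i$ and degrees $d_i$ has codimension
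$$
\sum_{i<j}\big(r_ir_j(g-1)+d_ir_j-d_jr_i\big).
$$
So only $S_{r-1}$, of codimension $3$, and for $r=3$ also $S_1$, of codimension $4$, have to be examined.

\medskip
\emph{The stratum $S_{r-1}$.} The weights of $F$ are at most $3$. Weight $3$ occurs only if $F_0$ has the factor $\Uc_x^\vee$ and $\mu,\nu\geq1$. As $h\geq-r$, this leaves two cases:
\begin{enumerate}
\item[(i)] $F_0=\Uc_x^\vee\otimes\Uc_y$ and $\mu+\nu=r$;
\item[(ii)] $r=3$ and $\mu=\nu=1$.
\end{enumerate}
The bundle $F^{(3)}\otimes\det\Nc$ descends to the coarse space of $Z_{r-1}$. Let $J=\Pic^0(C)$, and let $\Gc$ be the pullback of this bundle along the finite \'etale cover by $\SU(r-1,\xi)\times J$ given by
$$
(V^0,L)\longmapsto(V_1,V_2)=(V^0\otimes L^{-1},L^{r-1}).
$$
By Claim 2 it is enough to show that $\Gc$ has no cohomology in degrees at most $2$.

In case (i) we have
$$
F^{(3)}=\lambda^{-r}\otimes V_{2,x}^\vee\otimes V_{1,y}\otimes\big(\wedge^{\mu-1}V_{1,p}^\vee\otimes V_{2,p}^\vee\big)\otimes\big(\wedge^{\nu-1}V_{1,q}^\vee\otimes V_{2,q}^\vee\big).
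$$
Restrict to $\{V^0\}\times J$. In terms of Deligne pairings \cite{deligne}, for a fixed bundle $R$ on $C$ we have
$$
\det R\Gamma(R\otimes L^m)\simeq\langle L,\det R\rangle^m\otimes\Big(\det R\Gamma(L)^{m}\otimes\langle L,L\rangle^{m(m-1)/2}\Big)^{\rk R},
$$
and $\det R\Gamma(L)^2\simeq\langle L,L\otimes\omega_C^{-1}\rangle$. With $n=r(r-1)/2$, these give
$$
\lambda^{-1}\simeq\langle L,\xi\rangle^{-1}\otimes\langle L,L\rangle^{n},\qquad
\det\Nc\simeq\langle L,\xi\rangle^{r}\otimes\langle L,L\rangle^{-rn}\otimes\langle L,\omega_C\rangle^{n}.
$$
Hence the restriction of $\Gc$ is a sum of copies of $\langle L,\Delta\rangle$, where
$$
\Delta=\omega_C^{n}\big(-(r-1)x-y-(r-\mu)p-(r-\nu)q\big).
$$
The line bundle $\Delta$ has degree zero, and it is nontrivial because $(x,y)$ is not special. So $\langle L,\Delta\rangle$ is a nontrivial element of $\Pic^0(J)$. It is therefore acyclic, and so is $\Gc$.

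In case (ii) restrict to $\SU(2,\xi)\times\{L\}$, taking for $V^0$ the normalized universal bundle. Then $\lambda$ is trivial and $\det\Nc\simeq\Theta^{-1}$. So $\Gc$ restricts to $V^0_y\otimes\Theta^{-1}\simeq (V^0_y)^\vee$ or to $\Theta^{-1}\simeq\wedge^2(V^0_y)^\vee$. In rank two and genus two the unstable strata have codimensions $2,4,\dots$, and on the first one these two bundles have weights at most $1$. By Claims 1 and 2 they have no cohomology in degrees at most $2$. The same then holds for $\Gc$.

\medskip
\emph{The stratum $S_1$ for $r=3$.} The largest weight of $F$ is $\min(\mu,2)+\min(\nu,2)$, increased by one if $F_0$ has the factor $\Uc_x^\vee$. As $h\geq-3$, it is at most $4$, with equality only if $h=-3$. In that case we must show that $F^{(4)}\otimes\det\Nc$ has no cohomology on $Z_1$ in degrees $0$ and $1$.

By the Leray spectral sequence for $\det V_2\colon Z_1\to J$, it suffices to check this on the semistable locus of $\Bun(2,\delta)$ for each $\delta\in J$. There $\det\Nc\simeq\lambda(V_2)$, so our bundle is tautological of level $-2$. The unstable locus of $\Bun(2,\delta)$ has codimension $3$, so removing it does not change $H^0$ and $H^1$. These groups vanish by Claim 1.
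\end{proof}

For $r=2$, much of the next proposition can be found in \cite{km}. We treat the two ranks together.

\begin{proposition}\label{k3}
Suppose that the section $(a,b)$ of $\Ec$ is transversal, and put $H=\Theta|_Y$.
\begin{enumerate}
\item $Y$ is a K3 surface, and $H$ is primitive with $H^2=12r$.
\item For every $x\in C$, the bundle $\Uc_x|_Y$ is simple with Mukai vector $(r,H,6)$.
\item The map $\varphi\colon x\mapsto\Uc_x|_Y$ from $C$ to the moduli space $\Spl(Y)$ of simple sheaves with this Mukai vector is unramified and generically injective.
\item The space of sections of $\Uc_x$ vanishing on $Y$ is $\CC a$ for $x=p$, $\CC b$ for $x=q$, and zero otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
The Koszul resolution gives a spectral sequence
$$
H^j(N,F_0\otimes\wedge^i\Ec^\vee)\Longrightarrow H^{j-i}(Y,F_0|_Y).
$$
Serre duality exchanges $F_0\otimes\wedge^i\Ec^\vee$ with $F_0^\vee\otimes\wedge^{2r-i}\Ec^\vee$, and level $h$ with level $-2r-h$. Assume that neither $(x,y)$ nor $(y,x)$ is special. By Lemma \ref{vanishing}, a term of level $h$ has cohomology only in degrees $j\geq r+2$ if $-r<h<0$, none if $h=-r$, and only in degrees $j\leq r$ if $-2r<h<-r$.

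Take $F_0=\Uc_x$. Only $i=0,1$ contribute in total degrees $-1,0,1$. Together with Equation \ref{ff}, this proves (4). For $x\neq p,q$ it also gives $h^0(\Uc_x|_Y)=r+6$ and $h^1(\Uc_x|_Y)=0$. In particular $Y$ is not empty.

If $F_0$ has level zero, only $i=0,2r$ contribute in total degrees $t=0,1$. The contributions are $H^t(N,F_0)$ and $H^{2-t}(N,F_0^\vee)^\vee$. For $F_0=\Oc$ we get $h^0(\Oc_Y)=1$ and $h^1(\Oc_Y)=0$, so $Y$ is a K3 surface. For $F_0=\Uc_x^\vee\otimes\Uc_y$ with $x\neq y$, Equation \ref{ff} gives $\Hom(\Uc_x|_Y,\Uc_y|_Y)=0$, so $\varphi$ is injective outside a finite set. For $x=y$ it shows that $\Uc_x|_Y$ is simple and that $\Ext^1(\Uc_x|_Y,\Uc_x|_Y)$ has dimension at most $2$.

This dimension is $v(\Uc_x|_Y)^2+2$, which is even. It is nonzero because the bundle varies with $x$, so it equals $2$. Both contributions in total degree one therefore survive. In particular $T_xC=\Ext^1_N(\Uc_x,\Uc_x)$ injects into $\Ext^1(\Uc_x|_Y,\Uc_x|_Y)$, so $\varphi$ is unramified.

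A nonzero map from a globally generated bundle to $\Oc_Y$ splits, so simplicity implies $h^2(\Uc_x|_Y)=0$. Hence $\chi(\Uc_x|_Y)=r+6$ and $v(\Uc_x|_Y)=(r,H,6)$. This vector is isotropic, so $H^2=12r$.

If $H$ were not primitive, we would have $H=rH_0$ with $H_0^2=12/r$. The same would hold on the geometric generic fiber of the family of zero loci over $H^0(N,\Ec)$, where $H_0$ is Galois invariant. The Brauer class obstructing its descent is killed by $r$ and by $h^0(H_0)=6/r+2$, which are coprime. So $H_0$ would be defined on the generic fiber. But the total space of the family is a vector bundle over $N$, so the Picard group of the generic fiber is generated by $H$. This is a contradiction.
\end{proof}

\subsection{Completeness of the two families}
Consider the data $D=(C,\xi,(p,a),(q,b))$, with $C$ hyperelliptic, up to the following operations: isomorphisms of curves, rescaling $a$ and $b$, twisting all bundles by a line bundle of degree zero, and exchanging $(p,a)$ with $(q,b)$. Only finitely many twists preserve $\xi$. The equivalence classes thus form an irreducible variety $\Pc$ of dimension
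$$
(2g-1)+2+2(r^g-1)=21.
$$
We only need $\Pc$ up to birational equivalence, and we shrink it so that Proposition \ref{k3} applies at every point. The assignment $D\mapsto(Y(D),H)$ defines a morphism $\pi\colon\Pc\to\Fc$ to the moduli space of primitively polarized K3 surfaces of degree $12r$, which is irreducible of dimension $19$.

\begin{lemma}\label{reconstruction}
The surface $Y$ and the map $\varphi\colon C\to\Spl(Y)$ determine the point $D\in\Pc$.
\end{lemma}
\begin{proof}
A family of simple bundles over $C$ is determined by its classifying map, up to a line bundle on $C$. So $\varphi$ determines $\Uc|_{Y\times C}$, and hence the embedding $Y\subset N$, up to a twist of degree zero. The pairs $(p,a)$ and $(q,b)$ are then recovered from Proposition \ref{k3}(4).
\end{proof}

\begin{proposition}\label{complete}
The morphism $\pi$ is dominant.
\end{proposition}
\begin{proof}
For $r=2$ this is \cite[Theorem 1.5(1)]{km}. Let $r=3$. The space $\Spl(Y)$ is a smooth symplectic surface, possibly not separated \cite{mukai84}. The unramified map $\varphi$ therefore has normal bundle $\omega_C$. Its first order deformations, with $Y$ fixed and $C$ varying, form the two-dimensional space $H^0(C,\omega_C)$.

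After a generically finite base change, a component of a fiber of $\pi$ parametrizes maps to one fixed surface $\Spl(Y)$. By Lemma \ref{reconstruction}, only finitely many of these maps are isomorphic to a given one. So the fibers of $\pi$ have dimension at most $2$, and its image has dimension $19$.
\end{proof}

\subsection{Non-isomorphic pairs}
Equation \ref{sigma} defines a birational involution $\sigma$ of $\Pc$. We show that it moves the fibers of $\pi$, by identifying a fiber with a K3 surface without automorphisms. For $r=2$ this description of the fibers is due to Kanemitsu and Mukai \cite[Theorem 1.5(3)]{km}.

\begin{lemma}\label{fiber}
Let $(Y,H)\in\Fc$ be very general. Then $\pi^{-1}(Y,H)$ is birational to $T=M_Y(r,H,6)$, which is a K3 surface of Picard number one and degree $12/r$.
\end{lemma}
\begin{proof}
We have $\Pic(Y)=\ZZ H$. Put $w=(r,H,6)$. By \cite{mukai87}, $T$ is a K3 surface with $H^2(T,\ZZ)\simeq w^\perp/w$. The algebraic part of this lattice is generated by $(1,0,-6/r)$. So $\Pic(T)=\ZZ\hat H$ with $\hat H^2=12/r$. Thus $T$ is a quartic in $\PP^3$ if $r=3$, and the intersection of a quadric $Q$ and a cubic in $\PP^4$ if $r=2$.

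Let $D\in\pi^{-1}(Y,H)$. Each $\Uc_x|_Y$ is slope stable. Indeed, a destabilizing torsion free quotient would be globally generated with first Chern class a nonpositive multiple of $H$. It would then be trivial and split off, contradicting simplicity. So $\varphi$ maps $C$ birationally onto a curve in $T$.

We compute the class of this curve. A quasi-universal family induces an isometry $\Phi$ between the rational Mukai lattices of $T$ and $Y$ \cite{mukai87}. The pullback of this family to $Y\times C$ is the tensor product of $\Uc|_{Y\times C}$ with a bundle from $C$. Let $R$ be a bundle on $C$ of rank $r$ and degree $r(g-1)-1$. The derived pushforward of $\Uc|_{Y\times C}\otimes R$ to $Y$ has Mukai vector $(0,-H,*)$. By Grothendieck--Riemann--Roch, this is the image under $\Phi$ of a class $(0,r\varphi_*[C],*)$. Comparing squares gives $(\varphi_*[C])^2=12/r$.

So $\varphi(C)$ is a hyperplane section of $T$. Its arithmetic genus is $g+1$, so it has exactly one singular point $t$, which is a double point. We claim that $t$ determines $\varphi(C)$. If $r=3$, the hyperplane is the tangent plane to $T$ at $t$. If $r=2$, projection from $t$ defines a $g^2_4$ on $C$, which is the canonical system. As $C$ is hyperelliptic, its image is a conic, so $\varphi(C)$ lies on a quadric cone with vertex $t$. Inside its hyperplane, $\varphi(C)$ lies on a unique quadric, namely the section of $Q$. Hence the hyperplane is the tangent hyperplane to $Q$ at $t$.

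By Lemma \ref{reconstruction}, the map $\pi^{-1}(Y,H)\to T$ sending $D$ to $t$ is injective. The fiber has pure dimension two by Proposition \ref{complete}, so this map is birational.
\end{proof}

\begin{proposition}\label{noniso}
For very general $D\in\Pc$, the surfaces $Y$ and $\wt Y$ are not isomorphic.
\end{proposition}
\begin{proof}
Both surfaces have Picard number one, so an isomorphism would preserve the polarizations. If the statement failed, we would thus have $\pi\circ\sigma=\pi$. By Lemma \ref{fiber}, $\sigma$ would induce a birational automorphism of $T$. A K3 surface of Picard number one and degree greater than $2$ has no such automorphism besides the identity \cite[Corollary 15.2.12]{huybrechts}. So $\sigma$ would be the identity on a very general fiber of $\pi$, and hence on $\Pc$.

For general $(C,p,q)$, no nontrivial automorphism of $C$ preserves $\{p,q\}$. An equivalence between $D$ and $\sigma D$ is then given by one of the finitely many twists which take $\xi$ to $\xi^{-1}(p+q)$. By Equation \ref{sigma}, this twist must take $a$ to a multiple of $b^\vee$. That is impossible for general $a$ and $b$.
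\end{proof}

\subsection{Fourier--Mukai partners}
We shall use the following results.
\begin{enumerate}
\item[(R1)] If $\Pic(Y)=\ZZ H$ and $H^2=2n$, the Fourier--Mukai partners of $Y$ are the surfaces $M_Y(k,H,l)$ with $kl=n$, $\gcd(k,l)=1$ and $0<k\leq l$. They are pairwise non-isomorphic, and $k=1$ gives $Y$ \cite{hloy}.
\item[(R2)] Let $Y$ be a K3 surface of Picard number different from $18$, whose rational transcendental Hodge structure has only scalar endomorphisms. Then every K3 surface $\LL$-equivalent to $Y$ is derived equivalent to $Y$. This is \cite[Theorem 1.2]{meinsma24}, which builds on \cite{efimov}. The hypotheses hold for a very general polarized K3 surface.
\item[(R3)] Let $K$ be the field of complex Puiseux series. There is a ring homomorphism $K_0(\Var_K)\to K_0(\Var_\CC)$ which fixes $\LL$ and, for every smooth proper scheme over $\CC[[t]]$, sends the class of the geometric generic fiber to the class of the special fiber \cite{ns}.
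\end{enumerate}

\begin{theorem}\label{main}
Let $(Y,H)$ be a primitively polarized complex K3 surface of degree $24$ or $36$. Put $v=(3,H,4)$ and $m=2$ in the first case, and $v=(2,H,9)$ and $m=4$ in the second. Assume that every $H$-semistable sheaf with Mukai vector $v$ is stable. Then
$$
\LL^m\cdot\big([Y]-[M_Y(v)]\big)=0\quad\text{in } K_0(\Var_\CC).
$$
\end{theorem}
\begin{proof}
Suppose first that $(Y,H)$ is very general. By Propositions \ref{complete} and \ref{noniso}, $Y$ belongs to a Hecke pair $(Y,\wt Y)$ of non-isomorphic K3 surfaces. Theorem \ref{lequiv} gives $\LL^m([Y]-[\wt Y])=0$. By (R2), $\wt Y$ is a Fourier--Mukai partner of $Y$. By (R1), it must be $M_Y(v)$.

Now let $(Y,H)$ be arbitrary. Choose a versal algebraic family of polarized K3 surfaces through it, over a smooth irreducible base. Choose a formal arc in the base, centered at $(Y,H)$, with Zariski dense image. We obtain a family over $\CC[[t]]$, with geometric generic fiber $(Y_K,H)$.

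This fiber defines the generic point of the moduli space over $\overline\QQ$. So does a very general complex member of $\Fc$, and the two surfaces therefore correspond under an isomorphism of fields $K\simeq\CC$. Hence $\LL^m([Y_K]-[M_{Y_K}(v)])=0$ in $K_0(\Var_K)$. Since there are no strictly semistable sheaves, the relative moduli space over $\CC[[t]]$ is smooth and projective \cite{mukai84}, with special fiber $M_Y(v)$. We conclude by (R3).
\end{proof}

\begin{corollary}
Let $Y$ be a complex K3 surface of Picard number one and degree $24$ or $36$. Then every smooth projective variety derived equivalent to $Y$ is $\LL$-equivalent to $Y$. For the unique partner $\wt Y\not\simeq Y$, the class $[Y]-[\wt Y]$ is nonzero.
\end{corollary}
\begin{proof}
If $\Pic(Y)=\ZZ H$, a semistable sheaf of positive rank with first Chern class $H$ is stable. So the first statement follows from Theorem \ref{main} and (R1). If $[Y]=[\wt Y]$, the two surfaces would be stably birational \cite{ll}. Since they are minimal and not uniruled, they would then be isomorphic.
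\end{proof}

\begin{remark}
The expected dimension $(r^2-1)(g-1)-2r$ of a Hecke pair equals two only in the cases above, and we make no claim about K3 surfaces of other degrees. For $r=2$ and $g\geq4$, Theorem \ref{lequiv} applies to the Calabi--Yau varieties of dimension $3g-7$ of \cite{km}. We have not determined whether the two members of those pairs are isomorphic.
\end{remark}

\end{document}
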